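\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm,thm-restate,geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}
\newtheorem*{answer}{Answer}
\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi\labelenumi
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{{\upharpoonright}}

\title{Infinite Hat Problems on Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Put a logician on each vertex of a directed graph and give each a hat in one of $\kappa$ colours. A logician may inspect the hats of finitely many out-neighbours and then hands in a finite list of guesses. The team wins if some list contains the colour of its owner's hat. Lietz and Winkel solved this game on complete graphs and on partial orders, where $\mathrm{ZFC}$ may be unable to prove that any number of colours defeats the logicians.

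We determine exactly which directed graphs behave in this way: those containing an infinite sequence of logicians in which everyone may look at everyone later. On every other directed graph, of any size, the logicians lose at an explicit aleph. For triangle-free graphs this aleph is $\aleph_\omega$, which is optimal. We also show that the exact number of colours needed cannot be computed in $\mathrm{ZFC}$, even for finite directed graphs.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}\label{sec:intro}

In a hat problem, a team of players tries to say something about their own hats by looking at the hats of the others; see \cite{HT} for the history of the subject. Lietz and Winkel \cite{LW} studied a version in which each player looks at finitely many hats of their own choosing and a single correct guess is enough. We consider their game under arbitrary restrictions on who may look at whom.

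A \emph{digraph} $G$ is a non-empty set $V$ with an irreflexive relation $\to$, and we put $N(v)=\{u\mid v\to u\}$. A \emph{graph} is a symmetric digraph. We work in $\mathrm{ZFC}$.

\begin{definition}
In the \emph{$(G,\kappa,\gamma)$-hat game}, each vertex of $G$ is a logician wearing a hat with a colour from $\kappa$. Logician $v$ inspects finitely many hats in $N(v)$, one after the other, and then lists fewer than $\gamma$ colours. Formally, a \emph{strategy} is a family of continuous functions
\[f_v\colon\kappa^{N(v)}\to[\kappa]^{<\gamma}\qquad(v\in V),\]
where $\kappa$ and $[\kappa]^{<\gamma}$ are discrete. The strategy wins if for every $h\colon V\to\kappa$ there is $v$ with $h(v)\in f_v(h\res N(v))$. The game is \emph{winning} if some strategy wins, and \emph{losing} otherwise. The \emph{losing threshold} $\theta(G,\gamma)$ is the least $\kappa$ for which it is losing, if there is one.
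\end{definition}

A losing game stays losing if we add colours or delete edges. When $\gamma$ is finite, $\omega$ colours already defeat every complete graph \cite[Theorem 1]{LW}, and hence every digraph. Finding the exact threshold is then a problem of finite combinatorics, see e.g.\ \cite{ABST}. \emph{From now on $\gamma$ is infinite.}

The free subset property $\mathrm{Fr}_\mu(\kappa,\omega)$ says that for any $\mu$ finitary functions on $\kappa$ there is an infinite $A\subseteq\kappa$ such that no element of $A$ is a value of one of these functions at other elements of $A$. In the terminology of \cite{LW}, an uncountable $\kappa$ is \emph{strongly MInA} if this holds for all $\mu<\kappa$. The existence of such cardinals has large cardinal strength, so $\mathrm{ZFC}$ does not prove it \cite[Section 6]{LW}. Write $\mu^{+\beta}$ for the $\beta$-th cardinal after $\mu$. We use the following parts of the two main theorems of \cite{LW}.

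\begin{fact}[Lietz--Winkel]\label{fact:LW}\leavevmode
\begin{enumerate}
\item The complete graph on $d+1<\omega$ vertices has losing threshold $\gamma^{+d}$.
\item If $G$ is an infinite complete graph or the order $(\omega,<)$, then the $(G,\kappa,\gamma)$-hat game is losing iff the interval $(\gamma,\kappa]$ contains a strongly MInA cardinal.
\end{enumerate}
\end{fact}

Lietz and Winkel also solve the game on all partial orders. Their arguments rely on transitivity of vision, and they leave general digraphs open. We show that one configuration accounts for all the large cardinal behaviour.

\begin{definition}
A \emph{chain} in $G$ is a finite or infinite sequence $v_0,v_1,\dots$ with $v_i\to v_j$ whenever $i<j$. For $X\subseteq V$, declare recursively that $\rk(X)\leq\beta$ if for every $v\in X$ there is $\beta'<\beta$ with $\rk(X\cap N(v))\leq\beta'$. The \emph{rank} $\rk(X)$ is the least such ordinal $\beta$, and $\rk(G)=\rk(V)$.
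\end{definition}

This is the rank of the tree of finite chains in $X$. It exists iff $X$ contains no infinite chain, it is monotone in $X$, and it is countable if $X$ is. Only the empty set has rank $0$. In a graph, a chain is just an enumerated clique, so a graph whose largest clique has $r<\omega$ vertices has rank $r$. Below, $\omega^\alpha$ denotes ordinal exponentiation.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
Let $G$ be any digraph and $\gamma$ an infinite cardinal.
\begin{enumerate}
\item If $G$ contains an infinite chain, then the $(G,\kappa,\gamma)$-hat game is losing iff the interval $(\gamma,\kappa]$ contains a strongly MInA cardinal.
\item If $G$ contains no infinite chain, write $\rk(G)=1+\alpha$ and $\mu=\max\{\gamma,|\alpha|\}$. Then the $(G,\kappa,\gamma)$-hat game is losing for all $\kappa\geq\mu^{+\omega^\alpha}$.
\end{enumerate}
\end{restatable}

Part (i) follows quickly from Fact~\ref{fact:LW}; the new content is part (ii). We point out three consequences.
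\begin{itemize}
\item The logicians win for \emph{every} $\kappa$ iff $G$ contains an infinite chain and there is no strongly MInA cardinal above $\gamma$.
\item If $G$ is countable and $\kappa\geq\aleph_{\omega_1}$, then the $(G,\kappa,\omega)$-hat game is winning iff $G$ contains an infinite chain and no cardinal in $(\omega,\kappa]$ is strongly MInA.
\item A graph without a clique of size $r+2$ has threshold at most $\gamma^{+\omega^r}$, however large its size and its chromatic number are.
\end{itemize}
In the first non-trivial case, $r=1$, the bound is exact.

\begin{theorem}\label{thm:triangle}
For every infinite $\gamma$, the largest losing threshold of a triangle-free graph is $\gamma^{+\omega}$. It is attained by one countable graph which does not depend on $\gamma$.
\end{theorem}

Ideally one would replace the bound in Theorem~\ref{thm:main}(ii) by a formula for the threshold, as in Fact~\ref{fact:LW}(i). For finite $G$ the threshold $\theta(G,\omega)$ is some $\aleph_n$, and in \cite[Section 5]{LW} it is asked how $n$ depends on $G$. It turns out that $G$ does not determine $n$.

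\begin{theorem}\label{thm:independence}
For every $n<\omega$ there is a finite digraph $G$ such that $\mathrm{GCH}$ implies $\theta(G,\omega)=\aleph_4$, while $\theta(G,\omega)>\aleph_n$ is consistent with $\mathrm{ZFC}$.
\end{theorem}

Besides \cite{LW}, the closest earlier work concerns set mappings. Fact~\ref{fact:LW}(i) is a form of Kuratowski's free set theorem \cite{Kur}, and Dougherty \cite{Dou} related its infinite-dimensional analogue to the free subset property. Gillibert and Wehrung \cite{GW} study free sets indexed by a poset, and Avil\'es and Pi\~na \cite{AP} free sets relative to a finite family of sets. One step in our proof of Theorem~\ref{thm:main} is the argument of the Product Lemma of \cite{GW}; our contribution is a way to iterate it infinitely often without producing an infinite free set. The forcing behind Theorem~\ref{thm:independence} is due to Komj\'ath and Shelah \cite{KS}, and it was used in \cite{GW} to show that a related invariant of finite posets is not absolute.\medskip

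Section~\ref{sec:finite} treats finite digraphs. It contains the proof of Theorem~\ref{thm:independence} and the lower bound for Theorem~\ref{thm:triangle}. In Section~\ref{sec:countable} we prove a free set theorem for countable digraphs, from which we derive Theorem~\ref{thm:main} in Section~\ref{sec:proof}. We end in Section~\ref{sec:how-large} with what remains open: we do not know whether the exponent $\omega^\alpha$ is optimal for $\alpha\geq2$.

\section{Hat Games on Finite Digraphs}\label{sec:finite}

On a finite digraph every strategy is continuous, so each logician may as well look at all permitted hats.

\subsection{Finitely many logicians, working in teams}

As usual, $(\kappa,k,\gamma)\to t$ means that every $F\colon[\kappa]^k\to[\kappa]^{<\gamma}$ has a \emph{free set} of size $t$, that is, a set $H\in[\kappa]^t$ with $F(B)\cap H\subseteq B$ for all $B\in[H]^k$.

\begin{question}[\textbf{The $(D_{t,k},\kappa,\gamma)$-Hat Game}]\label{que:teams}
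Let $1\leq k<t<\omega$. There are $t$ teams. Team $x<t$ has one member $(x,A)$ for each $k$-element set $A$ of other teams, and $(x,A)$ sees exactly the members of the teams in $A$. Call this digraph $D_{t,k}$. For which infinite $\kappa$ do the logicians lose?
\end{question}

\begin{answer}
They lose if and only if $(\kappa,k,\gamma)\to t$.
\end{answer}

\begin{proof}
Assume $(\kappa,k,\gamma)\to t$ and fix a strategy. For $B\in[\kappa]^k$, let $F(B)$ be the union of all lists which any logician hands in on seeing only colours from $B$. There are finitely many such lists, so $|F(B)|<\gamma$. Let $\{a_x\mid x<t\}$ be a free set of size $t$ and give all members of team $x$ the colour $a_x$. The list of $(x,A)$ is contained in $F(\{a_y\mid y\in A\})$, so it misses $a_x$.

Conversely, suppose $F\colon[\kappa]^k\to[\kappa]^{<\gamma}$ has no free set of size $t$. We code finite sets of colours by single colours, as in \cite[Lemma 3.3]{GW}. Fix an injection $e\colon t\times[\kappa]^{<\omega}\to\kappa$. Given a colouring, let $X_x$ be the set of colours worn in team $x$, and put $c_x=e(x,X_x)$. Logician $(x,A)$ knows $c_y$ for all $y\in A$ and lists
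\[\bigcup\bigl\{X\in[\kappa]^{<\omega}\bigm| e(x,X)\in F(\{c_y\mid y\in A\})\bigr\}.\]
This is a union of fewer than $\gamma$ finite sets, so it has size less than $\gamma$. The $t$ colours $c_x$ are distinct and do not form a free set. Hence $c_x\in F(\{c_y\mid y\in A\})$ for some logician $(x,A)$. That logician lists all of $X_x$, including their own colour.
\end{proof}

\begin{fact}\label{fact:setmappings}\leavevmode
\begin{enumerate}
\item (Kuratowski \cite{Kur}) $(\aleph_3,4,\aleph_0)\not\to5$.
\item (Erd\H{o}s--Hajnal \cite{EH}, see \cite[Theorem 45.5]{EHMR}) Under $\mathrm{GCH}$, $(\aleph_4,4,\aleph_0)\to\aleph_1$.
\item (Komj\'ath--Shelah \cite[Theorem 1]{KS}) For each $n<\omega$ there is a natural number $t_n\geq5$ such that $(\aleph_n,4,\aleph_0)\not\to t_n$ is consistent with $\mathrm{ZFC}$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:independence}]
Take $G=D_{t_n,4}$ and combine Fact~\ref{fact:setmappings} with the answer to Question~\ref{que:teams}.
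\end{proof}

\subsection{Finitely many logicians, no triangles}

The logicians can do well without large cliques. To see this we need the following Ramsey theorem. Here graphs come with a linear order on their vertices, and copies are induced and order preserving.

\begin{fact}[Ne\v{s}et\v{r}il--R\"odl \cite{NR}]\label{fact:NR}
For finite ordered triangle-free graphs $A,B$ and $r<\omega$, there is a finite ordered triangle-free graph $C$ with the following property. Whenever the copies of $A$ in $C$ are divided into $r$ classes, there is a copy of $B$ in $C$ all of whose copies of $A$ lie in one class.
\end{fact}

\begin{question}\label{que:triangle}
Let $1\leq d<\omega$. Can finitely many logicians on a triangle-free graph match $d+1$ logicians who all see each other?
\end{question}

\begin{answer}
Yes. There is a finite triangle-free graph $G_d$ such that the $(G_d,\kappa,\gamma)$-hat game is winning whenever $\gamma$ is infinite and $\kappa<\gamma^{+d}$.
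\end{answer}

\begin{proof}
For $k\leq d$, let $H_k$ be the graph on $\{-1,0,\dots,d+1\}\times\{0,\dots,d\}$, ordered lexicographically, whose only edges join $(k,k)$ to the vertices $(j,i)$ with $j\neq k$ and $i\neq k$. Let $H$ be the disjoint union of $H_0,\dots,H_d$, placed one after the other. This is a forest. Two applications of Fact~\ref{fact:NR} give a finite ordered triangle-free graph $G_d$ with the following property: if both its independent $(d+1)$-sets and its independent $2d$-sets are divided into $d+1$ classes, then some copy of $H$ is homogeneous for both partitions.

Let $\kappa<\gamma^{+d}$. By Fact~\ref{fact:LW}(i) there are $f_0,\dots,f_d\colon\kappa^d\to[\kappa]^{<\gamma}$ such that for all $a_0,\dots,a_d\in\kappa$ there is $k\leq d$ with
\begin{equation}\label{eq:kur}
a_k\in f_k(a_0,\dots,a_{k-1},a_{k+1},\dots,a_d).
\end{equation}
Put $\sigma(\vec a)=\max_{k\leq d}|f_k(\vec a)|$. A logician who sees the finite set $S\neq\emptyset$ of colours computes
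\[S'=\bigcup\{f_k(\vec a)\mid k\leq d,\ \vec a\in S^d\},\qquad \nu=\max\{\sigma(\vec a)\mid\vec a\in S^d\},\]
and lists
\[\bigcup\{f_k(\vec b)\mid k\leq d,\ \vec b\in (S')^d,\ \sigma(\vec b)\leq\nu\}.\]
The list has size at most $(d+1)\cdot|S'|^d\cdot\nu<\gamma$. (The condition on $\sigma(\vec b)$ is only needed for singular $\gamma$.) Isolated logicians list nothing.

Fix a colouring $h$. For a set $X$ of vertices, let $\vec h(X)$ be the tuple of its colours, taken in the order of the vertices. Classify each independent $(d+1)$-set $X$ by the least $k$ for which $\vec h(X)$ satisfies \eqref{eq:kur}. Classify each independent $2d$-set, with lower half $X$ and upper half $Y$, by whether $\sigma(\vec h(X))\leq\sigma(\vec h(Y))$. Take a homogeneous copy of $H$, let $k$ be the class of its independent $(d+1)$-sets, and work inside the copy of $H_k$. We show that $v=(k,k)$ guesses correctly.

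Let $S,S',\nu$ be as computed by $v$, and put
\[R_j=\{(j,i)\mid i\neq k\},\qquad C=\{(j,k)\mid 0\leq j\leq d,\ j\neq k\}.\]
For $j\neq k$, logician $v$ sees $R_j$ and the row $R_j\cup\{(j,k)\}$ is independent. Thus $h(j,k)\in f_k(\vec h(R_j))\subseteq S'$, and so $\vec h(C)\in(S')^d$. The column $C\cup\{v\}$ is independent as well, so $h(v)\in f_k(\vec h(C))$.

It remains to check that $\sigma(\vec h(C))\leq\nu$. The independent $2d$-sets $R_{-1}\cup C$ and $C\cup R_{d+1}$ lie in the same class. Therefore $\sigma(\vec h(C))\leq\sigma(\vec h(R_{d+1}))$ or $\sigma(\vec h(C))<\sigma(\vec h(R_{-1}))$, and both right-hand sides are at most $\nu$.
\end{proof}

\section{Free Colourings of Countable Digraphs}\label{sec:countable}

We now take the side of the person handing out the hats. In this section we fix a digraph with vertex set $\omega$, and we help the logicians by also showing each of them the hats with smaller index. So let
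\[N^*(v)=\{0,\dots,v-1\}\cup N(v).\]
Ranks are still computed from the original edges.

For infinite $\mu$, a \emph{$\mu$-mapping on $\kappa$} is a function $F\colon[\kappa]^{<\omega}\to[\kappa]^{\leq\mu}$. For $X\subseteq\kappa$ we write
\[F\langle X\rangle=\bigcup\{F(t)\mid t\in[X]^{<\omega}\}.\]
This set has size at most $\max\{\mu,|X|\}$.

\begin{definition}
Let $I\subseteq\omega$. A colouring $h\colon I\to\kappa$ is \emph{$F$-free at} $v\in I$ if
\[h(v)\notin F\langle h[N^*(v)\cap I]\rangle.\]
The set $I$ is \emph{$(\kappa,\mu)$-free} if for every $\mu$-mapping $F$ on $\kappa$, some $h\colon I\to\kappa$ is $F$-free at every $v\in I$.
\end{definition}

If $I$ is $(\kappa,\mu)$-free, then it is $(\kappa',\mu)$-free for all $\kappa'\geq\kappa$: replace a mapping $F$ on $\kappa'$ by $t\mapsto F(t)\cap\kappa$.

\subsection{Infinitely many groups, each logician sees finitely many}

Finitely many groups of logicians can be defeated by giving each group more colours than the previous one and colouring from the last group down. With infinitely many groups there is no last one to start from. The next lemma gets around this. We colour one logician at a time, and we bring in a new group only when the next logician wants to see it.

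\begin{lemma}\label{lem:fusion}
Let $I\subseteq\omega$ be the disjoint union of (possibly empty) sets $I_n$, $n<\omega$. Let $\mu=\lambda_0\leq\lambda_1\leq\cdots$ be infinite cardinals with supremum $\kappa$. Suppose that
\begin{enumerate}
\item each $I_n$ is $(\lambda_{n+1},\lambda_n)$-free, and
\item for each $v\in I$, the set $N(v)$ meets only finitely many $I_n$.
\end{enumerate}
Then $I$ is $(\kappa,\mu)$-free.
\end{lemma}

\begin{proof}
Fix a $\mu$-mapping $F$ on $\kappa$ and put $J_n=\bigcup_{m<n}I_m$. For $k,n<\omega$ and $s\colon I\cap k\to\kappa$, call the triple $(k,n,s)$ \emph{good} if the following hold.
\begin{enumerate}
\item[(a)] $(\{v\}\cup N(v))\cap I\subseteq J_n$ for every $v\in I\cap k$.
\item[(b)] For every $\mu$-mapping $F'$ on $\kappa$ there is $h\colon J_n\to\lambda_n$ extending $s$ which is $F$-free at every $v\in I\cap k$ and $F'$-free at every $v\in J_n\setminus k$.
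\end{enumerate}
We call such an $h$ a \emph{witness for} $F'$. Condition (a) implies $N^*(v)\cap I\subseteq J_n$ for all $v\in I\cap k$. The triple $(0,0,\emptyset)$ is good because $J_0$ is empty.

The first claim is the product argument behind Kuratowski's theorem, compare \cite[Lemma 4.5]{GW}.

\begin{claim}\label{claim:group}
If $(k,n,s)$ is good, then so is $(k,n+1,s)$.
\end{claim}

\begin{proof}
Condition (a) persists. For (b), let $F'$ be given. The function
\[t\mapsto F'\langle t\cup\lambda_n\rangle\cap\lambda_{n+1}\]
is a $\lambda_n$-mapping on $\lambda_{n+1}$. By (i) there is $g\colon I_n\to\lambda_{n+1}$ which is free for it at every vertex of $I_n$. Since $g[I_n]$ is countable,
\[F''(t)=F'\langle t\cup g[I_n]\rangle\]
is a $\mu$-mapping on $\kappa$. Let $h\colon J_n\to\lambda_n$ be a witness for $F''$. We check that $h\cup g\colon J_{n+1}\to\lambda_{n+1}$ is a witness for $F'$.

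If $v\in I\cap k$, then $N^*(v)$ misses $I_n$, so $h\cup g$ is still $F$-free at $v$. Otherwise, let $u$ be a finite subset of $(h\cup g)[N^*(v)\cap J_{n+1}]$. If $v\in J_n\setminus k$, then $u\subseteq t\cup g[I_n]$ for a finite $t\subseteq h[N^*(v)\cap J_n]$, so $F'(u)\subseteq F''(t)$ misses $h(v)$. If $v\in I_n$, then $u\subseteq t\cup\lambda_n$ for a finite $t\subseteq g[N^*(v)\cap I_n]$, so $F'(u)$ misses $g(v)$ by the choice of $g$.
\end{proof}

The second claim is a pressing down argument. It is the reason for letting logicians see the earlier hats.

\begin{claim}\label{claim:vertex}
Suppose $(k,n,s)$ is good, $k\in I$ and $(\{k\}\cup N(k))\cap I\subseteq J_n$. Then for some $\xi<\kappa$ the triple $(k+1,n,s\cup\{(k,\xi)\})$ is good.
\end{claim}

\begin{proof}
All these triples satisfy (a). If none is good, choose for each $\xi<\kappa$ a $\mu$-mapping $F_\xi$ for which the $\xi$-th triple has no witness. Define the $\mu$-mapping
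\[F'(t)=F(t)\cup\bigcup_{\xi\in t}F_\xi\langle t\rangle.\]
Let $h$ be a witness for $F'$ with respect to $(k,n,s)$, and put $\xi=h(k)$. As $F(t)\subseteq F'(t)$, the colouring $h$ is $F$-free at $k$, and hence at all $v\in I\cap(k+1)$.

Now let $v\in J_n$ with $v>k$, and let $t\subseteq h[N^*(v)\cap J_n]$ be finite. Since $k\in N^*(v)\cap J_n$, also $t\cup\{\xi\}\subseteq h[N^*(v)\cap J_n]$. Therefore $F_\xi(t)\subseteq F'(t\cup\{\xi\})$ misses $h(v)$. So $h$ is a witness for $F_\xi$ with respect to the $\xi$-th triple, a contradiction.
\end{proof}

We can now build good triples $(k,n_k,s_k)$ for all $k<\omega$ with $s_k\subseteq s_{k+1}$. If $k\notin I$, keep $n_k$ and $s_k$. If $k\in I$, use (ii) and Claim~\ref{claim:group} to increase $n_k$ until Claim~\ref{claim:vertex} applies, and then apply it.

Let $h=\bigcup_k s_k$. Take $v\in I$ and a finite $u\subseteq N^*(v)\cap I$, and choose $k$ above $v$ and all elements of $u$. Any witness for $(k,n_k,s_k)$ is $F$-free at $v$ and agrees with $h$ on $u\cup\{v\}$. Hence $h(v)\notin F(h[u])$. So $h$ is $F$-free at every $v\in I$.
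\end{proof}

\subsection{Countably many logicians, no infinite chain}

\begin{proposition}\label{prop:free}
If $I\subseteq\omega$ and $\rk(I)\leq1+\alpha$, then $I$ is $(\mu^{+\omega^\alpha},\mu)$-free for every infinite cardinal $\mu$.
\end{proposition}

\begin{proof}
We use induction on $\alpha$, for all $I$ and $\mu$ simultaneously. If $\alpha=0$, there are no edges inside $I$. We then colour $I$ in increasing order, choosing $h(v)\in\mu^+$ outside the set $F\langle h[I\cap v]\rangle$, which has size at most $\mu$.

Let $\alpha>0$. For $v\in I$ put $X_{2v}=\{v\}$ and $X_{2v+1}=I\cap N(v)$, and for $v\notin I$ let both sets be empty. Put $I_n=X_n\setminus\bigcup_{m<n}X_m$. These sets partition $I$, and for $v\in I$ we have
\[I\cap N(v)\subseteq I_0\cup\dots\cup I_{2v+1}.\]
Every $X_n$ has rank less than $1+\alpha$, so there are $\alpha_n<\alpha$ with $\rk(I_n)\leq1+\alpha_n$. Define $\lambda_0=\mu$ and $\lambda_{n+1}=\lambda_n^{+\omega^{\alpha_n}}$. By induction, $I_n$ is $(\lambda_{n+1},\lambda_n)$-free, so Lemma~\ref{lem:fusion} shows that $I$ is $(\sup_n\lambda_n,\mu)$-free. Finally, $\omega^{\alpha_0}+\dots+\omega^{\alpha_n}<\omega^\alpha$ for all $n$, so $\sup_n\lambda_n\leq\mu^{+\omega^\alpha}$.
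\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Any number of logicians}

On an uncountable digraph, the colours we hand out determine which logicians get looked at, so we cannot pass to a countable subgraph in advance. Instead we colour a digraph of \emph{patterns}, which anticipates every way in which a countable subgraph might be revealed.

Given a strategy, call a partial colouring $q$ \emph{fatal} if every $v\in\dom(q)$ guesses incorrectly under every total colouring extending $q$.

\begin{lemma}\label{lem:fatal}
Suppose $\rk(G)\leq1+\alpha$, and let $\mu=\max\{\gamma,|\alpha|\}$ and $\kappa=\mu^{+\omega^\alpha}$. Every strategy for the $(G,\kappa,\gamma)$-hat game admits a non-empty fatal partial colouring.
\end{lemma}

\begin{proof}
Fix $v_\emptyset\in V$. We will find a fatal colouring with $v_\emptyset$ in its domain. For this we may assume that $V$ is infinite, by adding isolated logicians who list nothing. This does not change the rank.

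By \cite[Proposition 4.1]{LW}, each function $f_v$ of the strategy is computed by a procedure which inspects hats in $N(v)$ one at a time and halts on every colouring. Its next action is determined by the sequence $\tau\in\kappa^{<\omega}$ of colours seen so far. Let $g_v(\tau)$ be the submitted list if the procedure halts after seeing exactly $\tau$, and let $g_v(\tau)=\emptyset$ otherwise.

\medskip\noindent\emph{Step 1: a tree of attempts.}
We define vertices $v_s$ for $s\in\kappa^{<\omega}$ by recursion on the length $n>0$ of $s$. At \emph{stage} $s$, give $v_{s\res i}$ the colour $s(i)$ for each $i<n$, and run the procedures of these $n$ logicians as far as this partial colouring allows. If some of them are waiting for an uncoloured hat, take the one with least index $i$ and let $v_s$ be the vertex it is waiting for. Otherwise let $v_s$ be any uncoloured vertex. In either case $v_s$ differs from all $v_{s\res i}$, $i<n$.

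Let $T$ be the set of all $s$ such that, at stage $s$, none of these logicians has halted with a correct guess. Then $T$ is closed under initial segments.

Suppose $a\in\kappa^\omega$ is a branch through $T$. We claim that the partial colouring $v_{a\res i}\mapsto a(i)$ is fatal. Let $h$ be a total colouring extending it. By induction on $i$, the procedure of $v_{a\res i}$ halts at some stage $a\res n$. Indeed, once its predecessors have halted, it receives the hat it is waiting for at each stage, and on $h$ it inspects only finitely many hats. The list it submits is its list under $h$, and this list misses $a(i)$ because $a\res n\in T$. So it suffices to show that $T$ has an infinite branch.

To this end we will use the $\gamma$-mapping
\[F(t)=\bigcup\{g_{v_s}(\tau)\mid s,\tau\in t^{<\omega}\}.\]

\medskip\noindent\emph{Step 2: the digraph of patterns.}
Let $u_0,\dots,u_n$ be distinct vertices of $G$. Their \emph{pattern} is the following function $p$. Its domain consists of the non-empty $c\subseteq\{0,\dots,n\}$ such that $u_i\to u_j$ for all $i<j$ in $c$, and
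\[p(c)=\rk\Bigl(\bigcap_{i\in c}N(u_i)\Bigr)<1+\alpha.\]
The domain contains all singletons, so $p$ determines the number $n_p=n$. Let $U$ be the set of all patterns. It is infinite and has size at most $\mu$.

Write $p\sqsubset q$ if $n_p<n_q$ and $p$ is the restriction of $q$ to subsets of $\{0,\dots,n_p\}$. This is a partial order in which each pattern has finitely many predecessors. Make $U$ into a digraph by
\[p\to q\quad\text{iff}\quad p\sqsubset q\ \text{ and }\ \{n_p,n_q\}\in\dom(q).\]
Let $\vec p=(p_0,\dots,p_m)$ be a chain in $U$ and put $c=\{n_{p_0},\dots,n_{p_m}\}$. All two-element subsets of $c$ lie in $\dom(p_m)$, so $c$ does too, and we can set $r(\vec p)=p_m(c)<1+\alpha$. If $\vec p{\,}^\frown q$ is also a chain, then
\[r(\vec p{\,}^\frown q)=q(c\cup\{n_q\})<q(c)=r(\vec p).\]
The inequality holds because $\rk(X\cap N(u))<\rk(X)$ for $u\in X$. By induction on $r(\vec p)$, the set of common out-neighbours of $\vec p$ has rank at most $r(\vec p)$. Hence $\rk(U)\leq1+\alpha$. This deduction uses only the function $r$, so it remains valid in any forcing extension.

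\medskip\noindent\emph{Step 3: finding a branch.}
Force with the collapse $\mathrm{Col}(\omega,\mu)$, which makes $\mu$ countable and preserves all larger cardinals. In the extension, $U$ is countable, $F$ is an $\omega$-mapping and $\kappa=\aleph_{\omega^\alpha}$. Enumerate $U$ in order type $\omega$ so that $p$ comes before $q$ whenever $p\sqsubset q$. Proposition~\ref{prop:free}, applied in the extension, yields $H\colon U\to\kappa$ which is $F$-free at every pattern.

Define $a\in\kappa^\omega$ recursively. Given $a\res n$, let $p_n$ be the pattern of $v_{a\res0},\dots,v_{a\res n}$ and put $a(n)=H(p_n)$. If $j<i$, then $p_j\sqsubset p_i$. If $j>i$ and $v_{a\res i}\to v_{a\res j}$, then $p_i\to p_j$. In both cases $p_j\in N^*(p_i)$.

Suppose that at some stage $a\res n$ the procedure of $v_{a\res i}$ has halted, having seen the sequence $\tau$. Let $t$ be the set of entries of $a\res i$ and of $\tau$. By the previous paragraph, $t\subseteq H[N^*(p_i)]$. The submitted list $g_{v_{a\res i}}(\tau)$ is contained in $F(t)$, so it misses $H(p_i)=a(i)$. Thus $a$ is a branch through $T$.

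The tree $T$ belongs to the ground model and well-foundedness is absolute. So $T$ has an infinite branch in the ground model as well.
\end{proof}

\subsection{Defeating everyone}

We can now prove the main theorem. The passage from a fatal partial colouring to a total one follows \cite[Lemma 4.2]{LW}.

\maintheorem*

\begin{proof}
(i) Suppose $(\gamma,\kappa]$ contains no strongly MInA cardinal. By Fact~\ref{fact:LW}(ii) the game on $(\omega,<)$ is winning, and the logicians on an infinite chain can play a winning strategy for it. If the interval does contain such a cardinal, then the game is losing on the complete graph with vertex set $V$, and hence on $G$.

(ii) It is enough to treat $\kappa=\mu^{+\omega^\alpha}$. Fix a strategy. The empty colouring is fatal, and the union of a family of fatal colourings which is linearly ordered by inclusion is fatal. So there is a maximal fatal colouring $q$.

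Suppose that $X=V\setminus\dom(q)$ is non-empty. Substituting the values of $q$ into the functions $f_v$, $v\in X$, gives a strategy on the subgraph induced on $X$, whose rank is at most $1+\alpha$. By Lemma~\ref{lem:fatal}, this strategy admits a non-empty fatal colouring $q'$. Then $q\cup q'$ is fatal for the original strategy, contradicting maximality. Hence $q$ is total, and under $q$ every logician guesses incorrectly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
A triangle-free graph has rank at most $2$, so its threshold is at most $\gamma^{+\omega}$ by Theorem~\ref{thm:main}(ii). The disjoint union of the graphs $G_d$ from the answer to Question~\ref{que:triangle} is countable and triangle-free, and on it the logicians win for every $\kappa<\gamma^{+\omega}$.
\end{proof}

\section{How large are the thresholds?}\label{sec:how-large}

Theorem~\ref{thm:main} settles for which digraphs a losing threshold exists without large cardinals, and Theorem~\ref{thm:independence} rules out computing it in $\mathrm{ZFC}$ in general. What we have not determined is the best possible upper bound. Theorem~\ref{thm:triangle} does this for rank $2$. For larger ranks, our proof gives each new group of logicians a block of cardinals above all the blocks used before, and we do not know whether the groups could share one block.

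\begin{question}\label{que:open}
Is $\theta(G,\gamma)\leq\gamma^{+\omega}$ for every digraph $G$ without an infinite chain?
\end{question}

We cannot answer this even for graphs without a clique of size $4$, where Theorem~\ref{thm:main} gives $\gamma^{+\omega^2}$. Nor do we know whether some bound independent of the rank is provable.

For $\gamma=\omega$, a positive answer is at least consistent. Koepke \cite{Koe} showed that $\aleph_\omega$ can be strongly MInA if a measurable cardinal is consistent (see \cite[Section 6]{LW} for this formulation). In such a model, Fact~\ref{fact:LW} shows that $\aleph_\omega$ colours defeat the logicians on every digraph. A counterexample would therefore need an additional hypothesis, and $V=L$ is the natural one to try.

\end{document}
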